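\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\lb}{\label}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\newcommand{\f}{\frac}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capa}{Cap}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
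\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Buckling Problem without a Spectral Gap]{The Krein--von Neumann Extension and the Buckling Problem without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashbaugh, Gesztesy, Mitrea, Shterenberg, and Teschl showed that the inverse of the reduced Krein--von Neumann extension of a strictly positive operator $S$ is unitarily equivalent to a buckling problem operator $T$. We remove strict positivity. For every densely defined, closed $S\geq 0$ their formula holds with the Friedrichs extension of $T$, and it holds with the closure of $T$ exactly when $T$ is essentially self-adjoint.

Our principal result decides when this happens for the Laplacian on an arbitrary open set $\Omega\subseteq\mathbb{R}^n$, $n\geq 3$. For $n\geq 5$ it always does. For $n=3,4$ it fails precisely when $\mathbb{R}^n\backslash\Omega$ has finite, positive $H^2$-capacity, and then $T$ has deficiency indices $(1,1)$. For $n=2$ we prove the sharp bound $3$ on the deficiency indices, settle all finitely connected domains, and show that the capacity criterion is false in general.
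\end{abstract}

\maketitle

\section{Introduction} \lb{s1}

Let $S\geq 0$ be a densely defined, closed operator in a complex Hilbert space $\cH$. After splitting off its kernel we may take $S$ to be injective. Write $S_K$ for its Krein--von Neumann extension and $\hatt S_K$ for the part of $S_K$ in $\hatt\cH=[\ker(S^*)]^\bot$. The abstract buckling problem $S^*Su=\lambda Su$ is governed by the two forms
\begin{equation}
a(u,v)=(Su,Sv)_{\cH}, \quad b(u,v)=(u,Sv)_{\cH}, \quad u,v\in\dom(S). \lb{1.1}
\end{equation}
Let $\cW$ be the completion of $\dom(S)$ with respect to $a$, so that $S$ extends to a unitary map $\hatt S\colon\cW\to\hatt\cH$. The {\it buckling problem operator} $T$ in $\cW$ is given by
\begin{equation}
(u,Tv)_{\cW}=b(u,v), \quad u,v\in\dom(T)=\dom(S). \lb{1.2}
\end{equation}

If $S\geq\varepsilon I_{\cH}$ for some $\varepsilon>0$, then $\cW=\dom(S)$ and $T=\ol T$ is bounded. In this case Ashbaugh, Gesztesy, Mitrea, Shterenberg, and Teschl \cite[Theorem 3.4]{AGMST10}, building on work of Grubb \cite{Gr83}, proved that
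\begin{equation}
\big(\hatt S_K\big)^{-1}=\hatt S\,\ol T\,\big(\hatt S\big)^{-1}. \lb{1.3}
\end{equation}
The later treatments \cite{AGLMS17}, \cite{AGMST13} (see also the survey \cite{GS25}) retain strict positivity. For the Laplacian on an open set this amounts to a Poincar\'e inequality, and so excludes half-spaces, cones, and exterior domains.

Without a gap, $T$ is a nonnegative, possibly unbounded, symmetric operator. Theorem \ref{t2.3} shows that one always has
\begin{equation}
\big(\hatt S_K\big)^{-1}=\hatt S\,T_F\big(\hatt S\big)^{-1}
=U_S\big[|S|^{-1}S|S|^{-1}\big]_F(U_S)^{-1}, \lb{1.4}
\end{equation}
where $S=U_S|S|$ is the polar decomposition and the subscript $F$ indicates the Friedrichs extension. This is a short deduction from the description of $S_K$ by Ando and Nishio \cite{AN70}. The harder question is whether \eqref{1.3} itself survives, that is, whether the buckling problem determines $S_K$ with no choice of extension. This is the case if and only if the common value $d(S)$ of the deficiency indices of $T$ is zero.

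We answer this question for $S=\ol{-\Delta|_{C_0^\infty(\Om)}}$ in $L^2(\Om)$, where $\Om\subseteq\bbR^n$ is any nonempty open set. Let $\Sigma=\bbR^n\backslash\Om$, and let $\capa$ be the capacity associated with $H^2(\bbR^n)$. Our principal result, Theorem \ref{t4.5}, states that
\begin{equation}
\text{for $n\geq 3$,}\quad d(S)=\begin{cases} 1 & \text{if $n\leq 4$ and $0<\capa(\Sigma)<\infty$,}\\ 0 & \text{otherwise.}\end{cases} \lb{1.5}
\end{equation}
Thus \eqref{1.3} holds for every open set if $n\geq5$. In $\bbR^3$ it fails exactly when $\Sigma$ is nonempty and bounded.

In the plane we prove the sharp bound $d(S)\leq 3$. Formula \eqref{1.3} fails if $\Sigma$ is nonempty and bounded, and it holds if $\Sigma$ has an unbounded component, in particular for every simply connected plate. Among the remaining planar sets both behaviors occur (Example \ref{e4.6}), so capacity does not decide the matter for $n=2$. For these sets we have the bound but no geometric criterion.

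Section \ref{s2} contains the abstract results. In Section \ref{s3} we reduce the computation of $d(S)$ to a Liouville problem for $\Delta^2u=\Delta u$ and bound the number of its solutions. Section \ref{s4} shows that a nonzero solution forces $\Sigma$ to be small at infinity.

\section{The Abstract Buckling Problem in the Absence of a Gap} \lb{s2}

We first fix some notation. Scalar products are linear in the second factor. The inverse of an injective operator is defined on its range, and products of operators carry their natural domains. We write $P$ for the orthogonal projection onto $\hatt\cH=[\ker(S^*)]^\bot=\ol{\ran(S)}$.

Two classical facts about a densely defined operator $S\geq0$ will be used. Call $\{u_j\}\subset\dom(S)$ {\it $b$-Cauchy} if $b(u_j-u_k,u_j-u_k)\to0$ as $j,k\to\infty$. By Freudenthal \cite{Fr36} and Ando and Nishio \cite{AN70}, respectively, $S_F$ and $S_K$ are the restrictions of $S^*$ to
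\begin{align}
\dom(S_F)&=\{v\in\dom(S^*)\,|\,u_j\to v \text{ for some $b$-Cauchy } \{u_j\}\}, \lb{2.1}\\
\dom(S_K)&=\{v\in\dom(S^*)\,|\,Su_j\to S^*v \text{ for some $b$-Cauchy } \{u_j\}\}. \lb{2.2}
\end{align}

Part of the theory needs no sign condition at all:

\begin{hypothesis} \lb{h2.1}
The operator $S$ in $\cH$ is densely defined, closed, symmetric, and injective.
\end{hypothesis}

Injectivity is only a normalization, since $\ker(S)$ reduces $S$ and all its self-adjoint extensions. We define $\cW$, $\hatt S$, and $T$ as in the introduction, and regard $U_S$ as a unitary map of $\cH$ onto $\hatt\cH$.

\begin{lemma} \lb{l2.2}
Assume Hypothesis \ref{h2.1}. Then \eqref{1.2} defines a densely defined symmetric operator $T$. The operator $A=\hatt ST\big(\hatt S\big)^{-1}$ in $\hatt\cH$ satisfies
\begin{equation}
ASu=Pu, \quad u\in\dom(S), \qquad A=U_S\big[|S|^{-1}S|S|^{-1}\big](U_S)^{-1}. \lb{2.3}
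\end{equation}
Moreover, for $f,g\in\hatt\cH$,
\begin{equation}
f\in\dom(A^*),\ A^*f=g \quad\text{if and only if}\quad g\in\dom(S^*),\ S^*g=f. \lb{2.4}
\end{equation}
\end{lemma}
\begin{proof}
Since $b(u,v)=(Su,Pv)_{\cH}$, the unique solution of \eqref{1.2} is $Tv=\big(\hatt S\big)^{-1}Pv$. It is symmetric because $b$ is. Next, $S\subseteq S^*=|S|(U_S)^{-1}P$ gives $|S|^{-1}Su=(U_S)^{-1}Pu$ for all $u\in\dom(S)$. Hence $|S|^{-1}S|S|^{-1}$ has domain $\ran(|S|)$ and maps $|S|u=(U_S)^{-1}Su$ to $(U_S)^{-1}Pu$. This proves \eqref{2.3}. Both sides of \eqref{2.4} say that $(f,u)_{\cH}=(g,Su)_{\cH}$ for all $u\in\dom(S)$.
\end{proof}

\begin{theorem} \lb{t2.3}
Assume Hypothesis \ref{h2.1}. The formula
\begin{equation}
\big(\wti S|_{\hatt\cH}\big)^{-1}=\hatt S\,\wti T\big(\hatt S\big)^{-1} \lb{2.5}
\end{equation}
defines a bijection between the self-adjoint extensions $\wti T$ of $T$ and the self-adjoint extensions $\wti S$ of $S$ with $\ker(S^*)\subseteq\dom\big(\wti S\big)$.

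If $S\geq0$, then $T_F$ corresponds to $S_K$, so that \eqref{1.4} holds. In this case both deficiency indices of $T$ equal
\begin{equation}
d(S)=\dim(\cN), \quad \cN=\hatt\cH\cap\ker(S^*+I_{\cH}), \lb{2.6}
\end{equation}
and the following are equivalent: \\
$(i)$ $d(S)=0$. \\
$(ii)$ Formula \eqref{1.3} holds. \\
$(iii)$ $\dom(S)+\ker(S^*)$ is a core for $S_K$. \\
$(iv)$ $S_K$ is the only self-adjoint extension of $S$ whose domain contains $\ker(S^*)$.
\end{theorem}
\begin{proof}
Let $\wti A$ be a self-adjoint extension of $A$. By \eqref{2.4}, $\wti A$ is injective, and the self-adjoint operator $\wti S=0\oplus\wti A^{-1}$ in $\ker(S^*)\oplus\hatt\cH$ is a restriction of $S^*$. It therefore extends $S$. Conversely, let $\wti S$ be as in the statement. Then $\ker\big(\wti S\big)=\ker(S^*)$, so $\wti S|_{\hatt\cH}$ is self-adjoint and injective. Its inverse extends $A$ because $\wti SPu=Su$ for $u\in\dom(S)$. This proves the first assertion.

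Now let $S\geq0$. Then $(Su,ASu)_{\cH}=b(u,u)$, so $A\geq0$. Take $f\in\dom(A_F)$ and put $g=A_Ff$. By \eqref{2.4}, $S^*g=f$. By \eqref{2.1} applied to $A$, there is a $b$-Cauchy sequence with $Su_j\to f$. Hence $g\in\dom(S_K)$ by \eqref{2.2}, which also gives $\ker(S^*)\subseteq\dom(S_K)$. Thus $0\oplus(A_F)^{-1}\subseteq S_K$, and equality holds since both operators are self-adjoint. Together with \eqref{2.3} this proves \eqref{1.4}.

By \eqref{2.4}, $\ker(A^*+I_{\hatt\cH})=\cN$. Finally, the restriction of $S_K$ to $\dom(S)+\ker(S^*)$ is $0\oplus A^{-1}$. So each of $(i)$--$(iv)$ says that $A$ is essentially self-adjoint.
\end{proof}

For $S\geq\varepsilon I_{\cH}$ one has $T=T_F$, and \eqref{1.4} is \cite[Theorem 3.4]{AGMST10}. Property $(iv)$ is then also known, see \cite[Lemma 3.2]{FGKLNS22}. The duality used in the proof is the identity $S_K=((S^{-1})_F)^{-1}$ for linear relations \cite{AN70}, \cite{CS78}. For related descriptions of $S_K$ without a gap we refer to \cite[Sect.\ 5.4]{BHS20}, \cite{HSSW07}, and \cite[Corollary 5]{Ma92}.

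\begin{remark} \lb{r2.4}
Let $S\geq0$. The form domain of $T_F$ is the completion $\cE$ of $\dom(S)$ with respect to $a+b$, and both forms extend to $\cE$. By \eqref{1.4}, for $\lambda>0$ the map $u\mapsto v=\lambda^{-1}\hatt Su$ is a bijection from the solutions $u\in\cE$ of
\[
a(w,u)=\lambda\, b(w,u), \quad w\in\dom(S),
\]
onto the solutions of $S_Kv=\lambda v$.
\end{remark}

\section{The Buckling Problem Operator on an Arbitrary Open Set} \lb{s3}

From now on we work in the following setting:

\begin{hypothesis} \lb{h3.1}
The set $\Om\subseteq\bbR^n$, $n\geq2$, is open and nonempty, $\Sigma=\bbR^n\backslash\Om$, and $S=\ol{-\Delta|_{C_0^\infty(\Om)}}$ in $\cH=L^2(\Om)$.
\end{hypothesis}

We embed $L^2(\Om)$ in $L^2(\bbR^n)$ by extension by zero. Then $\dom(S)=H_0^2(\Om)$ is the closure of $C_0^\infty(\Om)$ in $H^2(\bbR^n)$. Since $S$ commutes with complex conjugation, dimensions may be counted using real-valued functions, and we do so. Integrals, derivatives, and the norms $\|\cdot\|_p$ refer to $\bbR^n$ unless indicated otherwise. We write $B_R=B(0,R)$, and $c,C$ are positive constants that may change from line to line.

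The clamped boundary condition, with no restriction at infinity, is expressed by the closed subspace
\[
\cL=\big\{u\in H^2_{\rm loc}(\bbR^n)\,\big|\,\chi u\in H_0^2(\Om)\text{ for all }\chi\in C_0^\infty(\bbR^n)\big\}
\]
of $H^2_{\rm loc}(\bbR^n)$. The capacity of $\Sigma$ is
\begin{equation}
\capa(\Sigma)=\inf\big\{\|g\|_{H^2}^2\,\big|\,g=1\text{ near }\Sigma\big\}
=\inf\big\{\|g\|_{H^2}^2\,\big|\,1-g\in\cL\big\}, \lb{3.1}
\end{equation}
where $g\in H^2(\bbR^n)$ and $\inf\emptyset=\infty$. To see that the infima agree, split $1-g\in\cL$ by a locally finite partition of unity. Then approximate the $j$th piece within $2^{-j}\delta$ by an element of $C_0^\infty(\Om)$, keeping the supports locally finite. In particular, $\capa(\Sigma)=0$ if and only if $1\in\cL$. For $n\leq3$, functions in $H^2(\bbR^n)$ are continuous and vanish at infinity, so $0<\capa(\Sigma)<\infty$ means that $\Sigma$ is nonempty and bounded.

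Let $\cX$ consist of all $u\in H^2_{\rm loc}(\bbR^n)$ such that
\[
\nabla^2u\in L^2, \qquad \nabla u\in L^{2n/(n-2)}\ \text{ if }n\geq3, \qquad u\in L^{2n/(n-4)}\ \text{ if }n\geq5.
\]
By the Poincar\'e and Sobolev inequalities, $\cX$ is a Banach space under the norm $\|\nabla^2u\|_2+\|u\|_{L^2(B_1)}$, and $\|u\|_{H^2(B_R)}$ is bounded by this norm times a polynomial in $R$. Let $\cP$ be the space of polynomials in $\cX$. It consists of the affine functions for $n=2$ and of the constants for $n=3,4$, and it is trivial for $n\geq5$. Finally, set
\[
\cV=\cX\cap\cL, \qquad \cU=\{u\in\cV\,|\,\Delta u\in\cN\}.
\]
Thus $u\in\cV$ belongs to $\cU$ if and only if $\Delta u\in\hatt\cH$ and
\begin{equation}
\int\Delta u\,\Delta\phi=\int\phi\,\Delta u, \quad \phi\in H_0^2(\Om). \lb{3.2}
\end{equation}

\begin{lemma} \lb{l3.2}
Assume Hypothesis \ref{h3.1}. Then $\Delta$ maps $\cU$ onto $\cN$, with kernel $\cP\cap\cV$.
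\end{lemma}
\begin{proof}
The space $\cV$ is closed in $\cX$, and the restriction map $\cV\to L^2(B_1)$ is compact. In view of the definition of the norm, $\nabla^2\colon\cV\to L^2$ therefore has closed range. Let $f\in\cN$, so that $f=\lim_j\Delta\phi_j$ with $\phi_j\in C_0^\infty(\Om)$. Since $\|\nabla^2\phi\|_2=\|\Delta\phi\|_2$ for test functions, $\nabla^2\phi_j\to\nabla^2u$ for some $u\in\cV$. Then $\Delta u=f$. If $u\in\cX$ is harmonic on $\bbR^n$, then $\nabla^2u$ is harmonic and square integrable, hence zero.
\end{proof}

We measure growth at infinity with the heat kernel $G_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/(4\tau)}$. Put
\[
M(\tau;u)=\int u^2G_\tau, \qquad D(\tau;u)=\int|\nabla u|^2G_\tau.
\]
The form $D(\tau;\cdot)$ in $L^2(\bbR^n;G_\tau\,d^nx)$ is diagonalized by Hermite polynomials, with eigenvalues $|\beta|/(2\tau)$, $\beta\in\bbN_0^n$. In particular,
\begin{equation}
M(\tau;u)\leq\bigg(\int uG_\tau\bigg)^2+2\tau D(\tau;u). \lb{3.3}
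\end{equation}
Let $\kappa_k$ be the sum of the $k$ smallest numbers $|\beta|$, counted with multiplicity. Thus $\kappa_1=0$ and $\kappa_2=1$, and $\kappa_4=4$ if $n=2$.

\begin{lemma} \lb{l3.3}
Assume Hypothesis \ref{h3.1} and let $u_1,\dots,u_k\in\cU$ be linearly independent. There is a $C$ such that for all $u$ in their span,
\begin{equation}
\partial_\tau M(\tau;u)\geq2\big(1-C\tau^{-3/4}\big)D(\tau;u)-C\tau^{-3/2}M(\tau;u), \quad \tau\geq1. \lb{3.4}
\end{equation}
Moreover, the Gram matrix ${\bf M}(\tau)=\big(\int u_iu_jG_\tau\big)_{i,j=1}^k$ satisfies
\begin{equation}
\det{\bf M}(\tau)\geq c\,\tau^{\kappa_k}, \quad \tau\geq1. \lb{3.5}
\end{equation}
\end{lemma}
\begin{proof}
The heat equation gives $\partial_\tau M=2D+2\int G_\tau u\Delta u$. Since $u\in\cL$ has polynomial growth, $G_\tau u\in H_0^2(\Om)$. Using this function in \eqref{3.2} yields
\begin{align}
\begin{split}
&\partial_\tau M=2D+2\int G_\tau\,\Delta u\,(\Delta u+q), \\
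&q=-\f{x\cdot\nabla u}{\tau}+\bigg(\f{|x|^2}{4\tau^2}-\f{n}{2\tau}\bigg)u.
\end{split} \lb{3.6}
\end{align}
Now $\Delta u\,(\Delta u+q)\geq-q^2/4$, and for $|x|\leq\tau^{5/8}$ one has
\[
q^2\leq C\big(\tau^{-3/4}|\nabla u|^2+\tau^{-3/2}u^2\big).
\]
The integral of $q^2G_\tau$ over $|x|>\tau^{5/8}$ decays faster than any power of $\tau$, uniformly for $u$ in the span with $M(1;u)=1$. Since $M(\tau;u)\geq\tau^{-n/2}M(1;u)$, this proves \eqref{3.4}.

For fixed large $\tau$, choose a basis $v_1,\dots,v_k$ of the span that is orthonormal with respect to $G_\tau\,d^nx$. The min-max principle gives $\sum_iD(\tau;v_i)\geq\kappa_k/(2\tau)$. Hence
\[
\partial_\tau\log\det{\bf M}(\tau)=\sum_{i=1}^k(\partial_\tau M)(\tau;v_i)\geq\f{\kappa_k}{\tau}-C\tau^{-3/2},
\]
and \eqref{3.5} follows by integration.
\end{proof}

Counting solutions through the growth of a Gram determinant is an idea from the theory of harmonic functions of polynomial growth; see Colding and Minicozzi \cite{CM97} and Li and Wang \cite{LW00}.

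\begin{lemma} \lb{l3.4}
Assume Hypothesis \ref{h3.1}. Then $\dim(\cU)\leq\dim(\cP)$. Moreover, for $n=3,4$,
\begin{equation}
M(\tau;u)=o\big(\tau^{1/2}\big) \ \text{ as }\tau\to\infty, \quad u\in\cX. \lb{3.7}
\end{equation}
\end{lemma}
\begin{proof}
If $n\geq5$, then $M(\tau;u)\leq\|u\|^2_{2n/(n-4)}\|G_\tau\|_{n/4}\to0$. So \eqref{3.5} with $k=1$ gives $\cU=\{0\}$.

For $n\leq4$ and $u\in\cX$ put
\[
m(\tau)=\int uG_\tau, \quad p(\tau)=\int G_\tau\nabla u, \quad V(\tau)=\int|\nabla u-p(\tau)|^2G_\tau=D-|p|^2.
\]
Then $m'=(2\tau)^{-1}\int x\cdot(\nabla u-p)G_\tau$ and $p'=\int(\nabla u-p)\,\partial_\tau G_\tau$, so
\begin{equation}
|m'|^2\leq CV/\tau, \qquad |p'|^2\leq CV/\tau^2. \lb{3.8}
\end{equation}

Let $n=3,4$. H\"older's inequality outside a large ball, with $\|G_\tau\|_{n/2}=C\tau^{1-n/2}$, gives $D=o(\tau^{-1/2})$. Then $m=o(\tau^{1/4})$ by \eqref{3.8}, and \eqref{3.7} follows from \eqref{3.3}. Hence \eqref{3.5} cannot hold with $k=2$.

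Let $n=2$. On the cylinder $\bbR\times(\bbR/2\pi\bbZ)$, the function $h(s,\theta)=(\nabla u)(e^{s+i\theta})$ has Dirichlet integral $\|\nabla^2u\|_2^2$. Thus its translates satisfy $\|h(\cdot+(s,\theta))-h\|_2^2\leq(s^2+\theta^2)\|\nabla^2u\|_2^2$. Writing the variance $V$ as a double integral, one finds
\begin{align*}
2\int_0^\infty V(\tau)\f{d\tau}{\tau}&=\f1{\pi^2}\iint\f{|\nabla u(x)-\nabla u(y)|^2}{(|x|^2+|y|^2)^2}\,d^2x\,d^2y\\
&=\f1{\pi^2}\int_{\bbR}\int_{-\pi}^{\pi}\f{\|h(\cdot+(s,\theta))-h\|_2^2}{4\cosh^2s}\,d\theta\,ds<\infty.
\end{align*}
By \eqref{3.8}, $|p|^2=O(\log\tau)$ and $m'\in L^2((1,\infty))$. Hence $m^2=O(\tau)$, and $m/\tau\in L^2((1,\infty))$ by Hardy's inequality. Also $V$ is bounded, by \eqref{3.3} applied to $\nabla u$. Therefore \eqref{3.3} gives $M(\tau;u)=O(\tau\log\tau)$ and
\[
\epsilon_u(\tau):=\tau^{-1}M\big(\tau;u-p(\tau)\cdot x\big)\leq\f{m^2}{\tau}+2V, \qquad \int_1^\infty\epsilon_u(\tau)\f{d\tau}{\tau}<\infty.
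\]
Suppose $u_1,\dots,u_4\in\cU$ are linearly independent, and put $\epsilon=\sum_i\epsilon_{u_i}$. For each $\tau$, the condition $p(\tau)=0$ defines a subspace of their span of dimension at least two. So two eigenvalues of ${\bf M}(\tau)$ are at most $\tau\epsilon(\tau)$, and
\[
\det{\bf M}(\tau)\leq C\tau^4[\epsilon(\tau)\log\tau]^2, \quad \tau\geq2.
\]
Since $\liminf_{\tau\to\infty}\epsilon(\tau)\log\tau=0$, this contradicts \eqref{3.5}.
\end{proof}

Next we construct elements of $\cU$ for $n\leq4$ and $\Sigma\neq\emptyset$. The space $\cE$ of Remark \ref{r2.4} is the completion of $C_0^\infty(\Om)$ in the norm $(\|\Delta\phi\|_2^2+\|\nabla\phi\|_2^2)^{1/2}$. This norm dominates that of $\cX$. For $n\geq3$ this follows from Sobolev's inequality, and for $n=2$ from Morrey's inequality and the vanishing of $\phi$ at a point of $\Sigma$. Hence $\cE\subseteq\cV$ and $\Delta\cE\subseteq\hatt\cH$.

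Call $u_0\in\cV$ {\it admissible} if $\phi\mapsto\int\phi\,\Delta u_0$ is bounded on $C_0^\infty(\Om)$ in the norm of $\cE$, and if $u_0=v+g$, where $g\in H^2(\bbR^n)$ and $|v|+|x||\nabla v|=O(|x|^{2-n/2})$ at infinity.

\begin{lemma} \lb{l3.5}
Assume Hypothesis \ref{h3.1}, $n\leq4$, and $\Sigma\neq\emptyset$. Every admissible function belongs to $\cU+\cE$. If $\capa(\Sigma)<\infty$, then $\dim(\cU)=\dim(\cP)$.
\end{lemma}
\begin{proof}
Let $\chi_j(x)=\chi(\log|x|/\log j)$, where $\chi$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. For $k=1,2$ one has $|\nabla^k\chi_j|\leq C|x|^{-k}/\log j$, with support in $j\leq|x|\leq j^2$. For admissible $u_0=v+g$ this gives $\|\Delta(\chi_jv)-\chi_j\Delta v\|_2^2=O(1/\log j)$. Hence $\Delta(\chi_ju_0)\to\Delta u_0$ in $L^2$, and $\Delta u_0\in\hatt\cH$. The Riesz representation theorem provides $u_1\in\cE$ with
\[
\int(\Delta u_1\,\Delta\phi+\nabla u_1\cdot\nabla\phi)=\int(\phi-\Delta\phi)\Delta u_0, \quad \phi\in C_0^\infty(\Om).
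\]
Then $u_0+u_1$ satisfies \eqref{3.2}, so $u_0+u_1\in\cU$.

By Lemma \ref{l3.4} it remains to find a space of admissible functions of dimension $\dim(\cP)$ that meets $\cE$ trivially. For $n=3,4$ take the multiples of $1-g$, with $g$ as in \eqref{3.1}. This function is admissible, and it is not in $\cE$ because $\cE\subset L^{2n/(n-2)}$. For $n=2$ take the functions
\[
u_0(x)=\xi(x)(c_0\log|x|+c_1x_1+c_2x_2),
\]
where $\xi$ is smooth, vanishes near $\Sigma\cup\{0\}$, and equals $1$ near infinity. They are admissible since $\Delta u_0\in C_0^\infty(\Om)$, and $\nabla u_0\in L^2$ only if $c_0=c_1=c_2=0$.
\end{proof}

\section{The Krein Laplacian and its Unitary Equivalence to the Buckling Problem} \lb{s4}

In this section we determine what $\cU\neq\{0\}$ implies about $\Sigma$, and deduce our principal result. Two elementary facts are needed. First, if $\eta$ is an even Schwartz function with $\int\eta=1$, then
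\begin{equation}
\eta*u-u\in H^2(\bbR^n), \quad u\in\cX, \lb{4.1}
\end{equation}
because $\|u(\cdot+y)+u(\cdot-y)-2u\|_2\leq|y|^2\|\nabla^2u\|_2$. Second, if $n\geq3$, $\nabla v\in L^2$, and $v\in L^p$ for some $p<\infty$, then
\begin{equation}
\int\f{v(x)^2}{|x-y|^2}\,d^nx \ \text{ is finite and tends to $0$ as } |y|\to\infty. \lb{4.2}
\end{equation}
This follows from Hardy's inequality, since such a $v$ is a limit of test functions in the norm $\|\nabla\cdot\|_2$.

\begin{lemma} \lb{l4.1}
Assume Hypothesis \ref{h3.1} with $n=4$. If $\cU\neq\{0\}$, then $\capa(\Sigma)<\infty$.
\end{lemma}
\begin{proof}
Let $0\neq u\in\cU$ and $M_y(\tau)=(G_\tau*u^2)(y)$. Identity \eqref{3.6} holds with any center $y$. Since $(1+|x|^2/\tau)^2G_\tau\leq CG_{2\tau}$, it implies
\[
\partial_\tau M_y\leq\tau^{-2}M_y+C\big[G_{2\tau}*\big(|\nabla u|^2+|\Delta u|^2\big)\big](y), \quad \tau\geq1.
\]
Gronwall's inequality gives
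\[
M_y(\tau)\leq CM_y(1)+C\int\f{|\nabla u|^2+|\Delta u|^2}{1+|x-y|^2}\,d^4x,
\]
and the last integral tends to $0$ as $|y|\to\infty$, by \eqref{4.2} and $\Delta u\in L^2$. On the other hand, $G_{2\tau}(x-y)\geq\f14e^{-|y|^2/(4\tau)}G_\tau(x)$. So \eqref{3.5} with $k=1$ yields $\liminf_{\tau\to\infty}M_y(\tau)\geq c$, with $c$ independent of $y$. Hence $M_y(1)\geq c$ for large $|y|$.

By \eqref{3.3} and \eqref{4.2}, the smooth function $v=G_1*u$ then satisfies $|v|\geq c$ outside a ball. Its first and second derivatives are bounded. Let $\xi$ be smooth, zero near that ball, and one near infinity. By \eqref{4.1},
\[
g:=1-\xi u/v=(1-\xi)+\xi(v-u)/v\in H^2(\bbR^4).
\]
Since $1-g\in\cL$, \eqref{3.1} gives $\capa(\Sigma)<\infty$.
\end{proof}

Dimensions two and three require some preparation. Let $n\leq3$, $\Sigma\neq\emptyset$, and $u\in\cU$. Fix an even $\eta\in C_0^\infty(B_1)$ with $\int\eta=1$, and put
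\[
U=(\eta-\Delta\eta)*u, \quad U_\pm=\max(\pm U,0), \quad \psi=|\nabla U|, \quad F=\Delta U.
\]
Then $U$ is smooth, $\nabla^2U\in H^k(\bbR^n)$ for all $k$, and $U-u\in H^2(\bbR^n)$ by \eqref{4.1}. By \eqref{3.2}, $F$ vanishes outside
\[
N=\{x\in\bbR^n\,|\,\dist(x,\Sigma)\leq1\}.
\]
Let $\{y_j\}$ be a maximal $1$-separated subset of $\Sigma$. The balls $N_j=B(y_j,2)$ cover $N$ with bounded overlap. Set
\[
e_j=|U(y_j)|+\sup_{N_j}\big(|\nabla^2U|+|\nabla^3U|\big), \qquad g_j=\psi(y_j).
\]
Since $u(y_j)=0$, Sobolev's embedding theorem and Taylor's formula give
\begin{equation}
\sum_je_j^2<\infty, \quad \sup_{N_j}(|F|+|\nabla F|)\leq Ce_j, \quad \sup_{N_j}(|U|+\psi)\leq C(e_j+g_j). \lb{4.3}
\end{equation}
More precisely, on $N_j$ both $|\nabla U-\nabla U(y_j)|$ and $|U-\nabla U(y_j)\cdot(x-y_j)|$ are at most $2e_j$.

Suppose $g_j>8e_j$, and let $\nu_j=\nabla U(y_j)/g_j$. Then $\nu_j\cdot\nabla U\geq3g_j/4$ on $N_j$, and $\pm U>0$ on the part of $N_j$ where $\pm\nu_j\cdot(x-y_j)\geq1/4$. So the zero set of $U$ in $N_j$ contains a smooth graph over a unit ball of $\nu_j^\bot$. With $d\sigma$ denoting surface measure, we obtain for either sign
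\begin{equation}
g_j^2\leq C\int_{N_j}|\nabla U_\pm|^2 \ \text{ and } \ g_j^2\leq C\int_{N_j\cap\{U=0\}}\psi^2\,d\sigma \quad\text{if } g_j>8e_j. \lb{4.4}
\end{equation}

We shall also use the Gaussian form of the Friedland--Hayman inequality, due to Beckner, Kenig, and Pipher (see \cite[Sect.\ 12.2]{CS05} and \cite[Sect.\ 3]{BJ21}). If $v_1,v_2$ are locally Lipschitz and not identically zero, $v_1v_2=0$, and the integrals below are finite, then
\begin{equation}
\f{D(\tau;v_1)}{M(\tau;v_1)}+\f{D(\tau;v_2)}{M(\tau;v_2)}\geq\f1\tau. \lb{4.5}
\end{equation}

\begin{lemma} \lb{l4.2}
In the above setting, suppose $M(\tau;u)=O(\tau^{3/4})$ as $\tau\to\infty$. Then at least one of $\nabla U_+$, $\nabla U_-$ belongs to $L^2$, and $\sum_jg_j^2<\infty$.
\end{lemma}
\begin{proof}
Write $M_\pm=M(\tau;U_\pm)$ and $D_\pm=D(\tau;U_\pm)$. Since $U-u$ is bounded, $M_\pm=O(\tau^{3/4})$. From $\Delta(U_\pm^2)=2|\nabla U_\pm|^2\pm2U_\pm F$ we get
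\[
M_\pm'\geq2D_\pm-2\int|UF|G_\tau.
\]
If $\tau\geq1$ and $|y_j|\leq\tau$, then $G_\tau$ varies by a bounded factor on $N_j$. The contribution of the other balls decays faster than any power of $\tau$. So \eqref{4.3}, \eqref{4.4}, and the Cauchy--Schwarz inequality give, for either sign,
\[
\int|UF|G_\tau\leq C\tau^{-n/2}+C\tau^{-n/4}D_\pm^{1/2}.
\]
If neither gradient is in $L^2$, then $\tau^{n/2}D_\pm\to\infty$, and hence $M_\pm'\geq(2-o(1))D_\pm$. Now \eqref{4.5} yields $M_+M_-\geq\tau^{2-o(1)}$, a contradiction. The last assertion follows from \eqref{4.3} and \eqref{4.4}.
\end{proof}

This argument is modeled on the monotonicity formula of Alt, Caffarelli, and Friedman and on Caffarelli's parabolic version of it (cf.\ \cite[Ch.\ 12]{CS05}).

\begin{lemma} \lb{l4.3}
Assume Hypothesis \ref{h3.1} with $n=3$. If $\Sigma$ is unbounded, then $\cU=\{0\}$.
\end{lemma}
\begin{proof}
Let $u\in\cU$ and note that $\psi\in L^6\cap L^\infty$. By \eqref{3.7} and Lemma \ref{l4.2} we may assume $\nabla U_-\in L^2$, replacing $u$ by $-u$ if necessary. By \eqref{4.3},
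\begin{equation}
\int(\psi|F|+|U||\nabla F|)<\infty. \lb{4.6}
\end{equation}

{\it Step 1: A weighted Bochner inequality.} Let $\psi_\epsilon=(\psi^2+\epsilon^2)^{1/2}$, and let $Q$ be the increasing limit of $|\nabla^2U|^2/\psi_\epsilon$ as $\epsilon\downarrow0$. One has
\[
\psi_\epsilon\Delta\psi_\epsilon=|\nabla^2U|^2-|\nabla\psi_\epsilon|^2+\nabla U\cdot\nabla F.
\]
Here $|\nabla\psi_\epsilon|$ is at most the operator norm of $\nabla^2U$. Outside $N$ this matrix is traceless, so there $|\nabla\psi_\epsilon|^2\leq\f23|\nabla^2U|^2$. Consequently,
\begin{equation}
\Delta\psi_\epsilon\geq\f13\,1_{N^c}\,\f{|\nabla^2U|^2}{\psi_\epsilon}-|\nabla F|. \lb{4.7}
\end{equation}
Define $\theta(t)=t$ for $t\leq0$ and $\theta(t)=1-e^{-t}$ for $t\geq0$, and put
\[
\omega=1-e^{-U_+}=\theta(U)+U_-, \qquad \rho=e^{-U}1_{\{U>0\}}.
\]
Then $0\leq\omega\leq\min(1,|U|)$, and almost everywhere
\[
|\nabla\omega|=\rho\psi, \quad |\nabla\theta(U)|=\rho\psi+|\nabla U_-|, \quad \Delta\theta(U)\leq|F|-\rho\psi^2.
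\]
Take $\chi\in C_0^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. For $L\geq R\geq1$ set
\[
\phi(x)=\big(1+|x|^2/R^2\big)^{-1/2}\chi(x/L)^3.
\]
The first factor is superharmonic, so $\Delta\phi\leq CRL^{-3}1_{B_{2L}}$. Also $\|\nabla\phi\|_\infty+\|\nabla\phi^{1/3}\|_3\leq C$, uniformly in $R$ and $L$.

Integrate \eqref{4.7} against $\phi\omega$ and let $\epsilon\downarrow0$. The left-hand side tends to
\[
-\int\nabla(\phi\omega)\cdot\nabla\psi=\int\psi\,\mathrm{div}\big(\omega\nabla\phi+\phi\nabla\theta(U)\big)-\int\phi\,\nabla U_-\cdot\nabla\psi.
\]
Using \eqref{4.6}, $\psi|\nabla U_-|=|\nabla U_-|^2$, and $\nabla U_-,\nabla\psi\in L^2$, we arrive at
\[
\f13\int_{N^c}\phi\omega Q+\int\phi\rho\psi^3\leq C+2\int\rho\psi^2|\nabla\phi|+CRL^{-3}\int_{B_{2L}}\psi.
\]
By Young's inequality, $2\rho\psi^2|\nabla\phi|\leq\f12\phi\rho\psi^3+C|\nabla\phi^{1/3}|^3$. The last term above is $O(RL^{-1/2})$ because $\psi\in L^6$. Letting first $L$ and then $R$ tend to infinity gives
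\begin{equation}
\int_{N^c}\omega Q+\int\rho\psi^3<\infty. \lb{4.8}
\end{equation}

{\it Step 2: Decay of $U$.} Fix $\delta>0$ and a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,\delta]$ and $\zeta=1$ on $[2\delta,\infty)$. Since $e_j+g_j\to0$, the set $N\cap\{U\geq\delta\}$ is compact. Let $\xi$ be smooth, zero near this set, and one near infinity. Then
\[
\big|\nabla\big(\xi\zeta(U)\psi_\epsilon^{1/2}\big)\big|^2\leq C\big(1_{N^c}\,\omega Q+\rho\psi^2\psi_\epsilon+|\nabla\xi|^2\psi_\epsilon\big).
\]
Let $\epsilon\downarrow0$ on bounded sets and use \eqref{4.8}. It follows that $\Theta=\xi\zeta(U)\psi^{1/2}\in L^{12}$ has its gradient in $L^2$, so \eqref{4.2} applies to $\Theta$.

Consider the Lipschitz function $v=\int_0^U\zeta(t)^2\,dt-U_-$. One has $|\nabla v|\leq\psi$, and $|\nabla v|=\Theta^2+|\nabla U_-|$ outside a compact set. Moreover, $\nabla U_-\in L^2\cap L^4$ and $|x|^{-2}\in L^2+L^{4/3}$. Therefore
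\[
J(y):=\int\f{|\nabla v(x)|}{4\pi|x-y|^2}\,d^3x \ \text{ is finite and tends to $0$ as } |y|\to\infty.
\]
The mean of $v$ over $\partial B(y,r)$ has total variation at most $J(y)$ as a function of $r>0$. So it has a limit $v_\infty$ as $r\to\infty$, and $|v(y)-v_\infty|\leq J(y)$. The mean over $B(y,r)$ has the same limit, and its $y$-gradient is $O(r^{-1/2})$ because $\nabla v\in L^6$. Thus $v_\infty$ is independent of $y$, and $v(y)\to v_\infty$ as $|y|\to\infty$.

Since $\Sigma$ is unbounded and $U(y_j)\to0$, we have $v_\infty=0$. Hence $|U|\leq2\delta$ near infinity. As $\delta$ was arbitrary, $U$ tends to $0$ at infinity, and so does $u$. Then $M(\tau;u)\to0$, and \eqref{3.5} forces $u=0$.
\end{proof}

The refined Kato inequality behind \eqref{4.7} is classical. Its use together with weights depending on the harmonic function is in the spirit of the monotonicity formulas of Agostiniani and Mazzieri \cite{AM20}. In the plane we use the Hopf differential instead.

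\begin{lemma} \lb{l4.4}
Assume Hypothesis \ref{h3.1} with $n=2$. If $\Sigma$ has an unbounded component $\Gamma$, then $\cU=\{0\}$.
\end{lemma}
\begin{proof}
We may assume $0\in\Gamma$. Suppose $0\neq u\in\cU$, and put $E(R)=\int_{B_R}\psi^2$.

{\it Step 1: A lower bound.} Every circle centered at $0$ meets $\Gamma$. On each of them, $v\in C_0^\infty(\Om)$ therefore satisfies $\int v^2\,d\theta\leq4\int(\partial_\theta v)^2\,d\theta$. By approximation this holds for $v=u,\partial_1u,\partial_2u$ on almost every such circle. Hence $\int|\nabla u|^2|x|^{-2}<\infty$, and so $E(R)=o(R^2)$. Since $u(0)=0$, an integration by parts in $r=|x|$ also gives
\begin{equation}
\f{M(\tau;u)}{4\tau}=\int\f{u\,\partial_ru}{r}\,G_\tau\leq\int\bigg((\partial_ru)^2+\f{u^2}{4r^2}\bigg)G_\tau\leq D(\tau;u). \lb{4.9}
\end{equation}
Inserting this in \eqref{3.4} and integrating, we find
\begin{equation}
M(\tau;u)\geq c\,\tau^{1/2}, \quad \tau\geq1. \lb{4.10}
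\end{equation}

{\it Step 2: Square summability of $\{g_j\}$.} By Kato's inequality, $\mu=\Delta|U|-\sgn(U)F$ is a nonnegative measure. On the regular part of $\{U=0\}$ it equals $2\psi\,d\sigma$. Take $\phi\in C_0^\infty(B_{3R})$ with $0\leq\phi\leq1$, $\phi=1$ on $B_{2R}$, and $|\nabla\phi|\leq C/R$. Then
\[
\int\phi\psi\,d\mu\leq\int|\nabla\phi|\psi^2+C\int\phi\psi|\nabla^2U|\leq C\big(E(3R)/R+E(3R)^{1/2}\big)=O(R).
\]
By \eqref{4.4}, $\sum_{|y_j|\leq R}g_j^2=O(R)$. Hence $\int_{B_R}\psi|F|=O(R^{1/2})$ by \eqref{4.3}.

Identify $\bbR^2$ with $\bbC$ and let $w=\partial_zU$, so that $|w|=\psi/2$ and $\bar\partial(w^2)=wF/2$. The Cauchy transform $(\cC\nu)(z)=\pi^{-1}\int\nu(\zeta)(z-\zeta)^{-1}d^2\zeta$ satisfies $\bar\partial\,\cC\nu=\nu$ and
\begin{equation}
\int_{B_R}|\cC\nu|\leq CR^2\int\f{|\nu(\zeta)|}{R+|\zeta|}\,d^2\zeta, \lb{4.11}
\end{equation}
whenever the right-hand side is finite. For $\nu=wF/2$ it is $O(R^{3/2})$. So $w^2-\cC(wF/2)$ is an entire function whose $L^1(B_R)$-norm is $o(R^2)$, and it vanishes. Thus $E(R)=O(R^{3/2})$. Since $\nabla(U-u)\in L^2$, \eqref{4.9} gives $M(\tau;u)=O(\tau^{3/4})$. Lemma \ref{l4.2} and \eqref{4.3} now show that
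\begin{equation}
\int_N\big(\psi^2+\psi|F|\big)<\infty. \lb{4.12}
\end{equation}

{\it Step 3: The residue at infinity vanishes.} Let $\xi$ be a Lipschitz function that equals $0$ where $\dist(\cdot,\Gamma)\leq1/2$ and $1$ where $\dist(\cdot,\Gamma)\geq1$. Put $W=\xi w^2$ and $\nu=\bar\partial W$. By \eqref{4.12}, $\nu$ and $w^2-W$ are integrable. As before, $W=\cC\nu$, and $\int_{B_L}|W|=O(L)$ by \eqref{4.11}. We claim that $\int\nu=0$.

Since $\Gamma\cup\{\infty\}$ is a continuum, for each $R>0$ there is a continuum $\Gamma_R\subseteq\Gamma\cap\{R\leq|z|\leq2R\}$ containing points $z_1,z_2$ with $|z_1|=R$ and $|z_2|=2R$. Let $s(z)=(2z-z_1-z_2)/(z_2-z_1)$. Then $s^2-1$ has a holomorphic square root on $\bbC\backslash\Gamma_R$. Choose it so that $\varphi=s-\sqrt{s^2-1}$ is $O(1/z)$ at infinity. On $B_{3R}\backslash\Gamma_R$ one has $|\varphi+1/\varphi|=2|s|\leq18$, so $1/19\leq|\varphi|\leq19$ there. By the maximum principle the upper bound also holds outside $B_{3R}$.

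The functions $\varphi_R=\varphi/\varphi(0)$ are thus uniformly bounded and holomorphic in $B_R$. By the Schwarz lemma they tend to $1$ pointwise as $R\to\infty$. Since $W$ vanishes near $\Gamma$, one has $\varphi_R\nu=\bar\partial(\varphi_RW)$. With $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, it follows that
\[
\int\varphi_R\nu=-\lim_{L\to\infty}\int\varphi_RW\,\bar\partial[\chi(\cdot/L)]=0,
\]
the last integral being $O(1/L)$. Dominated convergence proves the claim.

Using the claim and dominated convergence once more,
\[
\f1R\int_{B_R}|W|\leq\f1\pi\int|\nu(\zeta)|\int_{B_1}\bigg|\f1{z-\zeta/R}-\f1z\bigg|\,d^2z\,d^2\zeta\longrightarrow0 \ \text{ as } R\to\infty.
\]
Hence $E(R)=o(R)$, and \eqref{4.9} gives $M(\tau;u)=o(\tau^{1/2})$. This contradicts \eqref{4.10}.
\end{proof}

Our principal result is now at hand.

\begin{theorem} \lb{t4.5}
Assume Hypothesis \ref{h3.1}. Then the Krein Laplacian $S_K$ satisfies \eqref{1.4}, and the deficiency index $d(S)$ of the buckling problem operator is as follows. \\
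$(i)$ If $n\geq5$, then $d(S)=0$. \\
$(ii)$ If $n=4$, then $d(S)=1$ when $0<\capa(\Sigma)<\infty$, and $d(S)=0$ otherwise. \\
$(iii)$ If $n=3$, then $d(S)=1$ when $\Sigma$ is nonempty and bounded, and $d(S)=0$ otherwise. \\
$(iv)$ If $n=2$, then $d(S)\leq3$. If $\Sigma$ is empty or has an unbounded component, then $d(S)=0$. If $\Sigma$ is nonempty and bounded, then $d(S)=3-\dim(\cP\cap\cV)\geq1$, and this number is $3$ when $\Sigma$ is not contained in a line.

The unitary equivalence \eqref{1.3} holds precisely when $d(S)=0$. These are also exactly the cases in which $C_0^\infty(\Om)$ and the square integrable harmonic functions on $\Om$ span a core for $S_K$.
\end{theorem}
\begin{proof}
Formula \eqref{1.4} and the last two assertions come from Theorem \ref{t2.3}. By Lemmas \ref{l3.2} and \ref{l3.4},
\[
d(S)=\dim(\cU)-\dim(\cP\cap\cV)\leq\dim(\cP)-\dim(\cP\cap\cV).
\]
This proves $(i)$ and the bound in $(iv)$. It also gives $d(S)=0$ when $\capa(\Sigma)=0$, since then $\cP\subseteq\cV$. If $n\leq4$ and $0<\capa(\Sigma)<\infty$, equality holds by Lemma \ref{l3.5}, and $1\notin\cV$. For $n=2$, elements of $\cP\cap\cV$ are affine functions vanishing on $\Sigma$, so this space is trivial unless $\Sigma$ lies in a line. The remaining cases follow from Lemmas \ref{l4.1}, \ref{l4.3}, and \ref{l4.4}.
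\end{proof}

In view of $(iii)$, one might expect $d(S)=0$ for every planar open set with unbounded complement. We close by showing that this is false.

\begin{example} \lb{e4.6}
Let $n=2$. If $\Sigma=\bbZ^2$, then $d(S)=0$. On the other hand, let
\[
h(z)=\sum_{j\in\bbZ}2^{j/4}\log\big|1-2^{-j}z\big|, \qquad \Om=\{z\in\bbC\backslash\{0\}\,|\,h(z)>0\}.
\]
Then $\Sigma$ is unbounded and $d(S)\geq1$.
\end{example}
\begin{proof}
In the first case, $u\in\dom(S)$ vanishes at the corners of each lattice square. Hence $\|u\|_2\leq C\|\nabla^2u\|_2=C\|Su\|_2$, and $T$ is bounded.

In the second case, $h$ is harmonic away from $0$ and the points $2^j$, tends to $-\infty$ at each $2^j$, and is positive on the negative real axis. So $\Om$ is open and nonempty, and $\Sigma$ is unbounded with interior points. In particular, $\cP\cap\cV=\{0\}$. The identity $h(2z)=2^{1/4}h(z)$ gives
\[
|\nabla^kh|\leq C|z|^{(1/4)-k} \ \text{ on }\Om, \quad k=0,1,2, \qquad \nabla h\notin L^2(\Om).
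\]
Let $\ell(z)=|z|^{-3/4}$, and let $\beta$ be smooth with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. Define $u_0=h\,\beta(h/\ell)$ on $\Om$ and $u_0=0$ on $\Sigma$. Then $u_0$ is smooth and vanishes near $\Sigma$. In $\Om$ it equals $h$ outside the layer $\Lambda=\{0<h<2\ell\}$. On $\Lambda\backslash B_1$, the function $t=h/\ell$ satisfies $|\nabla t|+|z||\nabla^2t|\leq C$ and $\ell|\nabla t|\leq|\nabla h|+2|\nabla\ell|$. Since $u_0=\ell\,t\beta(t)$, this yields
\[
|\nabla u_0|+|\nabla^2u_0|\leq C\big(|\nabla h|+|z|^{-7/4}\big) \ \text{ on }\Lambda\backslash B_1.
\]
Let $\phi\geq0$ be a cutoff equal to $1$ on $B_{2R}\backslash B_R$ and supported in $B_{3R}\backslash B_{R/2}$, with $|\nabla\phi|\leq C/R$. Testing $\Delta h=0$ in $\Om$ with $\phi\min(h,2R^{-3/4})$ gives
\[
\int_{\Lambda\cap(B_{2R}\backslash B_R)}|\nabla h|^2\leq2R^{-3/4}\int_\Om|\nabla\phi||\nabla h|\leq CR^{-1/2}.
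\]
Summing over dyadic $R\geq1$, we obtain $u_0\in\cV$ and $\nabla(u_0-h)\in L^2(\Om)$. For $\phi\in C_0^\infty(\Om)$ one has $\int\phi\,\Delta u_0=-\int_\Om\nabla\phi\cdot\nabla(u_0-h)$. Also $|u_0|+|z||\nabla u_0|=O(|z|^{1/4})$. Hence $u_0$ is admissible, while $u_0\notin\cE$ because $\nabla u_0\notin L^2$. Lemma \ref{l3.5} gives $\cU\neq\{0\}$, and $d(S)\geq1$ by Lemma \ref{l3.2}.
\end{proof}

\begin{remark} \lb{r4.7}
The case $n=1$ is elementary, since $S$ is an orthogonal sum over the components of $\Om$. On a bounded interval $S$ is strictly positive, and on $\bbR$ it is self-adjoint. On a half-line $\ker(S^*)=\{0\}$ and $\dim(\ker(S^*+I_{\cH}))=1$. By \eqref{2.6}, $d(S)$ is the number of components of $\Om$ that are half-lines.
\end{remark}

\end{document}
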